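\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}

\begin{document}

\title{Localizing every spin state of a spin-1 Bose-Einstein condensate via a constant field or a two-step pulse cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quadratic Zeeman pulses can localize the mean-field spin dynamics of a spin-1 condensate when their timing is matched to the initial state. We show that one constant dressing field localizes all states at once, and we classify the constant fields that do so. With only a bias field and radio-frequency pulses, two steps are necessary and sufficient. Our error bounds hold for entangled states, for every atom number, and beyond the single mode approximation. We also find the exact trade-off between the residual interaction and the signal of a magnetometer. A control that removes the spin exchange retains at most a fraction $\sqrt{3/8}$ of the linear Zeeman signal, and the constant field reaches this limit.
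\end{abstract}

\maketitle

\section{Introduction}

Spin exchange collisions make the spin of a spin-1 Bose-Einstein condensate (BEC) evolve nonlinearly~\cite{Law}, which is unwanted when the condensate serves as a magnetometer~\cite{Veng}. One remedy is to modulate the coupling constant with an optical Feshbach resonance~\cite{Zhang,Ning}. Microwave pulse trains that retune the coupling constants have also been proposed~\cite{Cheianov}.

A simpler handle is the quadratic Zeeman energy $\delta$. Hoang {\it et al.} pulsed it to stabilize an unstable state~\cite{Hoang}. Li, Pu, Chapman, and Zhang designed two-step and four-step cycles of $\delta$ that localize a given mean-field state under the single mode approximation (SMA), and tested them numerically against 5\% pulse errors~\cite{Li}. Their pulse lengths are computed from the initial state, which therefore has to be known.

State-independent decoupling has been developed for other three-level systems, notably dipolar ensembles~\cite{Choi,Zhou}. Sequences built on finite subgroups of SU(3) symmetrize general pair interactions~\cite{Read}, and two finite pulses make a model of polar molecules SU(3) symmetric~\cite{Scott}. For spin exchange, a cycle of six ideal SU(3) kicks can be read off from the six orthogonal symmetric unitary $3\times3$ matrices of Ref.~\cite{Girard}. It is thus known that some decoupling sequence exists. To our knowledge, the simplest possible control and the largest possible magnetometer signal have not been determined.

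Here we determine both. A constant field cancels the spin exchange on average exactly when its levels are distinct and unequally spaced and each eigenstate has $|\langle\bm F\rangle|^2=1/2$. This is a three-level counterpart of the magic-angle decoupling of Lee and Goldburg~\cite{LG}, and it uses the dressed-state picture known from two-component condensates~\cite{Search,Sanz}. If only a bias field and radio-frequency (rf) pulses are available, one step is impossible and two suffice. In both cases the spin state returns after every cycle, with an error bounded uniformly in the state and the atom number. Moreover, no time-dependent control retains more signal than a constant field with the same residual interaction. All results are analytical.

Section~\ref{sec:model} sets up the model and shows why $\delta(t)$ alone cannot localize all states. In Sec.~\ref{sec:loc} we construct the protocols and bound their errors. The optimal signal is derived in Sec.~\ref{sec:sig}, and control errors are treated in Sec.~\ref{sec:rob}. We conclude in Sec.~\ref{sec:con}.

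\section{Spin dynamics in a control field}
\label{sec:model}

With $\hbar=1$, the SMA Hamiltonian of $N$ atoms is~\cite{Law}
\begin{equation}\label{H}
H=\frac cN\sum_{i<j}\bm F_i\cdot\bm F_j+\sum_i h_i(t),
\end{equation}
where $h(t)$ is the same $3\times3$ Hermitian matrix for every atom. We work in a frame rotating about the bias field, which leaves the interaction unchanged, and treat the drives in the rotating wave approximation. Reference~\cite{Li} studies the mean-field limit of Eq.~(\ref{H}) with $h=\delta(t)F_z^2$.

Two colliding bosons occupy the six-dimensional symmetric spin space. On this space
\begin{equation}\label{v}
\bm F_1\cdot\bm F_2=\tfrac12+v,\qquad v=\tfrac12-3|\Sigma\rangle\langle\Sigma|,
\end{equation}
where $|\Sigma\rangle$ is the singlet and ${\rm tr}\,v=0$. For two spinors we define
\[
S(\xi,\eta)=\sqrt3\,\langle\Sigma|\xi\otimes\eta\rangle=\xi_0\eta_0-\xi_+\eta_--\xi_-\eta_+ .
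\]
In Cartesian components, spin rotations are real orthogonal matrices and $S(\xi,\eta)=\xi^T\eta$.

Let $u_1,u_2,u_3$ be any orthonormal basis. We write $\bm s_a=\langle u_a|\bm F|u_a\rangle$, $f_a=|\bm s_a|^2$, and $S_{ab}=S(u_a,u_b)$. The matrix $S$ is symmetric and unitary, and $\sum_a\bm s_a={\rm tr}\,\bm F=0$. Equation~(\ref{v}) gives $f_a=1-|S_{aa}|^2=\sum_{b\ne a}|S_{ab}|^2$. Hence
\begin{equation}\label{off}
2|S_{ab}|^2=f_a+f_b-f_{a'},
\end{equation}
where $a\neq b$ and $a'$ is the third index. In the normalized symmetric pair states $|ab\rangle$, the diagonal elements of $v$ are therefore
\begin{align}
\langle aa|v|aa\rangle&=f_a-\tfrac12,\nonumber\\
\langle ab|v|ab\rangle&=\tfrac12-2|S_{ab}|^2\quad(a\ne b).\label{diag}
\end{align}
All six vanish if and only if $f_1=f_2=f_3=1/2$. We call such a basis {\em magic}.

Let $U(t)$ be the single-atom propagator of $h(t)$, and let a bar denote the time average. Following average Hamiltonian theory~\cite{HW}, we define the residual interaction and its operator norm,
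\begin{equation}
\bar v=\overline{(U\otimes U)^\dagger\,v\,(U\otimes U)},\qquad r=\|\bar v\| .
\end{equation}
Free evolution has $r=5/2$. A {\em decoupling cycle} is a control of duration $T$ with $U(T)\propto1$ and $r=0$. The condition $r=0$ is needed to stop all states at first order in $cT$. Indeed, the averaged energy $\langle\xi\xi|\bar v|\xi\xi\rangle$ is independent of $\xi$ only if $\bar v$ is a multiple of the identity, and $\bar v$ is traceless.

No control of the form $h=\delta(t)F_z^2$ meets this condition. It only multiplies the pair state $|{+-}\rangle$ by a phase, so $\langle{+-}|\bar v|{+-}\rangle=-3/2$ and $r\ge3/2$. The failure is also visible without averaging. For $\xi_0=0$ and magnetization $m$, the mean-field equation $i\dot\xi=(c\,\langle\bm F\rangle\cdot\bm F+h)\xi$ gives
\[
|\langle\xi(0)|\xi(t)\rangle|^2=1-(1-m^2)\sin^2(cmt)
\]
for every $\delta(t)$. A linear Zeeman term can compensate this motion for one value of $m$ only. We must therefore couple the Zeeman levels.

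\section{Localized spin dynamics for all states}
\label{sec:loc}

We begin with a constant $h$, for which the bar is the long-time average. Consider the orthonormal spinors
\begin{equation}\label{u}
u_a(\chi)=\frac1{\sqrt3}\left(\zeta^{-a},\,e^{i\chi},\,\zeta^{a}\right)^T,\qquad \zeta=e^{2\pi i/3},
\end{equation}
with components ordered as $(+,0,-)$. Their spins satisfy $s_{az}=0$ and $s_{ax}+is_{ay}=(2\sqrt2/3)\zeta^a\cos\chi$. Thus $f_a=(8/9)\cos^2\chi$, and the basis is magic for
\begin{equation}
\chi=\pm\chi_*,\qquad\cos\chi_*=3/4 .
\end{equation}

{\em A constant $h$ has $r=0$ if and only if its eigenbasis is magic and its eigenvalues are distinct and unequally spaced. Up to a spin rotation and phases, every magic basis is $u_a(\chi_*)$ or $u_a(-\chi_*)$.}

To prove this, let $hu_a=E_au_a$. The time average keeps exactly those elements of $v$ that connect pair states of equal energy $E_a+E_b$. The diagonal elements always survive, so the basis must be magic. In a magic basis no $S_{ab}$ vanishes, and by Eq.~(\ref{v}) no off-diagonal element of $v$ vanishes either. Hence $r=0$ holds precisely when the six pair energies are also different, which is the stated condition on the $E_a$.

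For the second statement, Eq.~(\ref{off}) gives $|S_{ab}|=1/2$ for $a\ne b$. We choose the three phases of the $u_a$ so that these entries equal $1/2$. Orthogonality of the rows of $S$ then reads $S_{aa}+S_{bb}^*=-1/2$ for all $a\neq b$. So the diagonal entries are equal and have real part $-1/4$. Since $|S_{aa}|^2=1/2$,
\begin{equation}\label{mu}
S_{aa}=\mu=\frac{-1\pm i\sqrt7}{4},\qquad S_{ab}=\frac12\quad(a\ne b).
\end{equation}
These two matrices belong to the bases $e^{-i\chi/2}u_a(\chi)$ with $\chi=\pm\chi_*$. If two bases have the same $S$, the unitary $O$ connecting them obeys $O^TO=1$ in Cartesian components. It is then real, and so it is a rotation up to a sign. This completes the classification.

Up to a rotation and an additive constant, every decoupling field thus has the form
\begin{equation}\label{G}
G=\begin{pmatrix}0&g e^{-i\chi}&g^*\\ g^*e^{i\chi}&0&g e^{i\chi}\\ g&g^*e^{-i\chi}&0\end{pmatrix},
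\end{equation}
with $\chi=\pm\chi_*$ and $g=\frac13\sum_aE_a\zeta^{-a}$. These are three resonant couplings of equal strength that close a loop. They include rank-2 terms, such as two-photon transitions provide. For definiteness we take
\begin{equation}\label{choice}
(E_1,E_2,E_3)=(1,3,0),\qquad g=\frac{-2+i\sqrt3}{3},
\end{equation}
so that the pair energies are $0,1,2,3,4,6$. Then $h=\Omega G$ is a decoupling cycle with $T=2\pi/\Omega$. We call it the constant protocol.

We turn next to the usual laboratory controls, $h=\delta F_z^2+\bm B\cdot\bm F$. Here $B_x$ and $B_y$ are the rf quadratures and $B_z$ is the rf detuning. {\em No constant field of this form has $r=0$.} To see this, we split Eq.~(\ref{G}) as $G=Q+\bm b\cdot\bm F$, with $Q$ of tensor rank 2. The matrix $Q$ has zero diagonal, $Q_{0-}=-Q_{+0}=ig\sin\chi$, and $Q_{-+}=g$. Its eigenvalues solve
\begin{equation}\label{cubic}
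\lambda^3-\tfrac{15}{8}|g|^2\lambda-\tfrac78\,{\rm Re}\,g^3=0 .
\end{equation}
The discriminant is at least $[4(15/8)^3-27(7/8)^2]|g|^6>0$, so the three roots differ. The rank-2 part of $\delta F_z^2$ has a repeated eigenvalue, and no rotation can change that.

Two steps are enough, even with a constant positive $\delta$. We alternate
\begin{equation}\label{two}
h_\pm=\delta F_z^2+\bm B\cdot\bm F\pm\frac\beta\tau F_x ,
\end{equation}
each for a time $\tau$, and start the clock in the middle of a $+$ step. {\em For every sufficiently large integer $L$ and $\tau=\pi/(L\Omega)$, there are $\delta>0$, $\beta$, and $\bm B$ such that $L$ repetitions of the two steps form an exact decoupling cycle with $T=2\pi/\Omega$.} The finite pulse widths are included without approximation.

For the proof we set $\Omega=1$, $\epsilon=2\tau$, and $\nu=t/\epsilon$. The last term of Eq.~(\ref{two}) generates a rotation angle $\varphi(\nu)$. It is a triangular wave between $\pm\beta/2$ with $\varphi(0)=\varphi(1)=0$. Writing $U=e^{-i\varphi F_x}Y$, we have $i\partial_\nu Y=\epsilon h'Y$, where $h'=e^{i\varphi F_x}(\delta F_z^2+\bm B\cdot\bm F)e^{-i\varphi F_x}$. With $j(x)=\sin x/x$, its mean is
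\begin{align}
\overline{h'}={}&\frac\delta2\left\{[1-j(\beta)]F_y^2+[1+j(\beta)]F_z^2\right\}\nonumber\\
&+B_xF_x+j(\beta/2)(B_yF_y+B_zF_z).\label{mean}
\end{align}
For $\delta>0$ and $0<\beta<\pi$, the five parameters are smooth coordinates on the set $\mathcal M$ of matrices
\[
q_yF_y^2+q_zF_z^2+\bm b\cdot\bm F,\qquad0<q_y<q_z .
\]
We order the roots of Eq.~(\ref{cubic}) as $\lambda_x>\lambda_y>\lambda_z$. In its principal axes $Q=-\sum_k\lambda_kF_k^2$. So a rotated copy $G'$ of $G$, shifted by a constant, lies in $\mathcal M$, with $q_y=\lambda_x-\lambda_y$ and $q_z=\lambda_x-\lambda_z$.

The Floquet Hamiltonian $h_F=(i/\epsilon)\ln Y(1)$ is analytic in the parameters and in $\epsilon$ near $\epsilon=0$, where it equals $\overline{h'}$. Near $G'$ its eigenvalues $E_a$ are simple. Let $u_a$ be its eigenvectors, and let $\bar f_a$ be the squared spin of $Y(\nu)u_a$ averaged over $0\le\nu\le1$. The rotation $e^{-i\varphi F_x}$ does not affect this quantity. We want to solve the five analytic equations
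\begin{equation}\label{five}
(\bar f_1,\bar f_2,\bar f_3,E_1-E_3,E_2-E_3)=(\tfrac12,\tfrac12,\tfrac12,1,3).
\end{equation}
They hold at $\epsilon=0$ and $\overline{h'}=G'$.

At $\epsilon=0$ the left side is a function $\Psi$ of the matrix $\overline{h'}$. This function is defined for all Hermitian matrices near $G'$, and its derivative at $G'$ is onto, as follows. The eigenvalues can be varied freely at fixed eigenvectors. At fixed eigenvalues, consider $du_a=\eta u_b$ and $du_b=-\eta^*u_a$. By Eq.~(\ref{mu}),
\[
df_a=-2\,{\rm Re}(\mu^*\eta),\quad df_b=2\,{\rm Re}(\mu\eta),\quad df_{a'}=0 .
\]
Since $\mu^2$ is not real, $df_a$ and $df_b$ can be prescribed independently.

The function $\Psi$ is unchanged by rotations and by constant shifts. Because the $\lambda_k$ differ, infinitesimal rotations generate all three off-diagonal Cartesian components of $Q$. Rotations and shifts therefore span a complement to the tangent space of $\mathcal M$. It follows that the derivative of $\Psi$ along $\mathcal M$ is onto, and hence invertible. The implicit function theorem now solves Eq.~(\ref{five}) for all small $\epsilon$.

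Finally we put $\epsilon=2\pi/L$ with $L\ge7$ large enough. Then $U(L\epsilon)=e^{-2\pi ih_F}\propto1$, and $U(t+l\epsilon)=U(t)e^{-il\epsilon h_F}$. The pair energies differ by integers of modulus 1 to 6, so the sum over $l=0,\dots,L-1$ removes every off-diagonal element of $\bar v$. The diagonal elements vanish by Eqs.~(\ref{off}), (\ref{diag}), and (\ref{five}). This proves the claim.

The limiting parameters are explicit. For the choice~(\ref{choice}), the roots of Eq.~(\ref{cubic}) are $\lambda_k\approx1.306,-0.231,-1.076$. Equation~(\ref{G}) gives $\sum_k\lambda_k^pb_k^2=7/8,-5/12,49/72$ for $p=0,1,2$, so $|b_k|\approx0.311,0.590,0.656$. The signs of the $b_k$ are free, because $\pi$ rotations and time reversal preserve the magic condition. From Eq.~(\ref{mean}),
\[
\delta\approx3.92\,\Omega,\quad\beta\approx2.56,\quad\bm B\approx(0.31,0.79,0.88)\,\Omega,
\]
up to corrections of order $1/L$.

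We now bound the error of the exact many-body evolution, without assuming the SMA. We keep any finite set of spatial orbitals and write the uncontrolled Hamiltonian as
\begin{equation}\label{H0}
H_0=\sum_iK_i+\frac1N\sum_{i<j}W_{ij}.
\end{equation}
Here $K$ is the kinetic and trap energy, and $W=ND(c_0+c_2-3c_2|\Sigma\rangle\langle\Sigma|)$. The constants $c_0$ and $c_2$ are the usual density and spin couplings, and $D$ is the contact potential projected on the orbitals. Since $D$ annihilates spatially antisymmetric pairs, only symmetric spin pairs interact. Let $\Lambda=\Delta_K+\Delta_W$, where $\Delta$ is the largest minus the smallest eigenvalue. Under the SMA, $\Lambda=3|c|$.

Let $\gamma_k$ be the reduced spin density matrix of $k$ atoms. {\em For every initial $N$-boson state, after $n$ decoupling cycles,}
\begin{equation}\label{bound}
\|\gamma_k(nT)-\gamma_k(0)\|_1\le n\binom{k+p-1}{p}(\Lambda T)^p
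\end{equation}
{\em with $p=2$. If $U(T-t)=U(t)$, the bound also holds with $p=3$.} The gain from time symmetry is familiar in magnetic resonance~\cite{Mansfield}.

To derive Eq.~(\ref{bound}), take a permutation-symmetric $k$-atom spin observable of norm 1, and let $A$ be its average over all sets of $k$ atoms. Let $\tilde H(t)$ be $H_0$ in the frame of $U(t)^{\otimes N}$, with propagator $\mathcal U(t)$. We iterate
\[
\mathcal U(T)^\dagger A\,\mathcal U(T)=A+i\int_0^T\!dt\;\mathcal U(t)^\dagger[\tilde H(t),A]\,\mathcal U(t)
\]
until the remainder is a time-ordered integral of $p$ nested commutators.

For a decoupling cycle, the mean $\bar H$ of $\tilde H$ acts on bosonic states as a purely spatial operator. The first-order term $iT[\bar H,A]$ therefore vanishes. In a symmetric cycle, the substitution $t_i\to T-t_i$ exchanges the two time orderings of the second-order term. That term then equals $-\frac12T^2[\bar H,[\bar H,A]]=0$.

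To estimate the remainder, consider an operator of norm 1 acting on $l$ atoms. It fails to commute with at most $l$ one-body terms and $l(N-1)$ pair terms of $\tilde H$. Their commutators with it have norms at most $\Delta_K$ and $\Delta_W/N$, respectively. Its commutator with $\tilde H$ is thus a sum of operators on at most $l+1$ atoms, whose norms add up to at most $l\Lambda$. Hence $p$ nested commutators with $A$ have norm at most $k(k+1)\cdots(k+p-1)\Lambda^p$. The time integral contributes $T^p/p!$, and we obtain
\begin{equation}\label{one}
\|\mathcal U(T)^\dagger A\,\mathcal U(T)-A\|\le\binom{k+p-1}{p}(\Lambda T)^p .
\end{equation}
With $p=1$ this holds on any time interval. By unitarity and the triangle inequality, the errors of successive intervals add. Using $U(nT)\propto1$ and maximizing over the observable gives Eq.~(\ref{bound}).

For a condensate prepared in a spinor $\xi$, the fidelity $\mathcal F=\langle\xi|\gamma_1|\xi\rangle$ extends the one used in Ref.~\cite{Li}. Under the SMA, Eq.~(\ref{bound}) gives
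\begin{equation}
1-\mathcal F\le9\pi c^2t/\Omega
\end{equation}
at $t=nT$, for both the constant and the two-step protocol. Alternating $+\Omega G$ and $-\Omega G$, each for a time $2\pi/\Omega$, gives a symmetric cycle with $T=4\pi/\Omega$ and
\begin{equation}
1-\mathcal F\le216\pi^2|c|^3t/\Omega^2 .
\end{equation}
The localization time is then at least of order $\Omega^2/|c|^3$. None of these controls depends on the state, on $N$, or on the value or sign of $c$.

The constant protocol also works for the full Gross-Pitaevskii equations, by a standard averaging argument (see Ref.~\cite{CS} for the scalar case). Take a periodic box in at most three dimensions, a smooth trap, and an initial field in the Sobolev space $H^2$. The field $\phi=e^{iKt}U^\dagger\psi$ obeys $\dot\phi=\sum_{|l|\le6}e^{il\Omega t}R_l(t,\phi)$. Since $H^2$ is an algebra, the cubic maps $R_l$ are continuous and are Lipschitz on bounded sets. Since $\bar v=0$, the map $R_0$ comes from the spin-independent nonlinearity $(c_0+c_2/2)|\psi|^2\psi$.

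Let $\phi_0$ solve $\dot\phi_0=R_0(t,\phi_0)$ in $H^2$ on $[0,t_0]$, with the same initial value. For $l\ne0$, the integrals $\int_0^te^{il\Omega t'}R_l(t',\phi_0(t'))dt'$ tend to zero uniformly as $\Omega\to\infty$, by the Riemann-Lebesgue lemma. Gronwall's inequality then gives $\phi\to\phi_0$ uniformly on $[0,t_0]$. In this limit a texture can still be transported in space, but the spatially integrated spin density matrix is constant in the frame of $U$.

\section{Optimal magnetometer signal}
\label{sec:sig}

A weak signal field adds $\omega F_z$ to $h$. To first order the control turns it into $\omega M$, with $M=\overline{U^\dagger F_zU}$. As in sensing with dipolar ensembles~\cite{Zhou}, the largest rate of phase accumulation is set by the spectral width of $M$. We define the retained fraction of the signal as $\kappa=\Delta_M/2$, so that $\kappa=1$ without control.

{\em For every control $h(t)$ and every averaging window,}
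\begin{equation}\label{front}
\kappa^2\le\begin{cases}\frac38(1+2r),&0\le r\le\frac7{18},\\[2pt]\frac12\sqrt{1+2r},&\frac7{18}\le r\le\frac32 .\end{cases}
\end{equation}
{\em For each such $r$, a constant field attains equality.} At $r=3/2$ the curve reaches the trivial maximum $\kappa=1$. Complete decoupling allows exactly
\begin{equation}
\kappa_{\max}=\sqrt{3/8}\approx0.61 .
\end{equation}

To prove the inequality, let $u_a$ be an eigenbasis of $M$, with $u_1$ and $u_2$ belonging to the largest and smallest eigenvalues. We evaluate $\bm s_a$, $f_a$, and $S_{ab}$ in the moving basis $U(t)u_a$, and put $X=|S_{12}|^2$. Then $2\kappa=\overline{s_{1z}-s_{2z}}$. The Cauchy-Schwarz inequality gives $\kappa^2\le\bar Z$, where $Z=|\bm s_1-\bm s_2|^2/4$. From $\bm s_3=-\bm s_1-\bm s_2$ and Eq.~(\ref{off}),
\begin{equation}\label{Z}
Z=\tfrac14(2f_1+2f_2-f_3)=X+\tfrac14f_3 .
\end{equation}
Let $w=\frac12\sqrt{1+2r}\ge\frac12$. The diagonal elements of $\bar v$ are bounded by $r$, so Eq.~(\ref{diag}) gives $\bar X\le w^2$ and $\bar f_3\le2w^2$. Hence $\kappa^2\le\frac32w^2$, which is the first line of Eq.~(\ref{front}).

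For the second line we show that at every instant
\begin{equation}\label{tangent}
Z\le\frac{X+w^2}{2w}.
\end{equation}
If $X\le1/4$, we use $Z\le X+1/4$. This linear function lies below the right side of Eq.~(\ref{tangent}) at $X=0$ and at $X=1/4$, and so also in between.

If $X\ge1/4$, consider the upper left $2\times2$ block $S'$ of $S$. Unitarity of $S$ implies that $S'$ has singular values $1$ and $|S_{33}|$. With the Pauli matrix $\sigma_x$ we get $2\sqrt X=|{\rm tr}(S'\sigma_x)|\le1+|S_{33}|$. Thus $f_3\le1-(2\sqrt X-1)^2$, and Eq.~(\ref{Z}) gives $Z\le\sqrt X\le(X+w^2)/2w$. Averaging Eq.~(\ref{tangent}) yields $\kappa^2\le w$, as claimed.

To attain equality we use a constant field with the eigenvalues~(\ref{choice}), rotated so that $\bm s_1-\bm s_2$ points along $z$. Both $M$ and $\bar v$ are then diagonal in the dressed basis, and $\kappa^2\ge Z$. For $r\le7/18$ we take the basis~(\ref{u}) with $(8/9)\cos^2\chi=1/2+r$. The eigenvalues of $\bar v$ are $\pm r$, and $Z=\frac38(1+2r)$.

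For $7/18\le r\le3/2$, that is $2/3\le w\le1$, we take the columns of the unitary $1+(i-1)\bm e\bm e^T$ in Cartesian components, with $\bm e=(\sqrt{w/2},\sqrt{w/2},\sqrt{1-w})^T$. Then $S=1-2\bm e\bm e^T$ and $Z=w$. The eigenvalues of $\bar v$ are
\[
\tfrac12-2w^2=-r,\quad\tfrac12-(1-w)^2,\quad\pm\left[\tfrac12-(2w-1)^2\right].
\]
None exceeds $r$ in modulus, because $3w^2\ge2w$ and $0\le2w-1\le w$. This completes the proof.

The same optimum can be approached with short rf and quadratic Zeeman pulses. These generate every single-atom unitary up to a phase. Seven equally spaced kicks $\sum_ae^{-2\pi iE_a/7}|u_a\rangle\langle u_a|$ give the same $M$ and $\bar v$ as the constant field, since the pair energies are distinct modulo 7.

\section{Robustness of the constant protocol}
\label{sec:rob}

The orientation of $G$ decides whether the condensate senses a longitudinal field or ignores it. In the orientation of Eq.~(\ref{u}), every dressed state has $\langle F_z\rangle=0$ and $\langle F_z^2\rangle=2/3$. A static stray term $\omega(\bm r)F_z+\delta'(\bm r)F_z^2$ therefore averages to a spin-independent potential. Equation~(\ref{bound}) remains valid when this term is included in $K$. Bias offsets, field gradients, and errors in $\delta$ are thus removed together with the spin exchange.

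An error in the overall amplitude changes neither the eigenvectors of $G$ nor the ratio of its level spacings. Let $h=\Omega(t)G$, where $\Omega(t)$ is constant on each of $J$ segments and is otherwise arbitrary, with $|\Omega(t)|\ge2\pi/T_0$. We cut each segment into whole periods and one remainder, and apply Eq.~(\ref{one}) to them with $p=2$ and $p=1$, respectively. This gives
\begin{equation}
\|U(t)^\dagger\gamma_1(t)U(t)-\gamma_1(0)\|_1\le J\Lambda T_0+\Lambda^2T_0t .
\end{equation}

One reversal of the field at time $t/2$, a rotary echo~\cite{Solomon}, makes $U(t)=1$ for any unknown constant amplitude. Then
\begin{equation}
1-\mathcal F\le\Lambda T_0\left(1+\tfrac12\Lambda t\right).
\end{equation}
An uncertainty of 5\%, the size considered in Ref.~\cite{Li}, only multiplies this bound by $1/0.95$. The reversal does not change the averaged signal $M$. Amplitude noise that differs between the two halves leaves a single-atom phase, which the echo does not remove.

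Errors in the relative strengths or phases of the three couplings do change the eigenbasis. As long as the pair energies stay distinct, Eqs.~(\ref{off}) and (\ref{diag}) give $r\le3\max_a|f_a-1/2|$. The cancellation can thus be calibrated by measuring three single-atom spin lengths.

The method has costs. The drive must be fast compared with $\Lambda$, whereas the state-dependent cycles of Ref.~\cite{Li} already work at $\delta\sim|c|$. The state returns at the ends of the cycles and makes large excursions within them. Such excursions cannot be avoided, since $r=0$ requires $\overline{|\langle\Sigma|U\otimes U|\Sigma\rangle|^2}=1/6$. At finite $\Omega$, collisions can also convert dressing energy into motion in orbitals outside the retained set, a process seen in two-component gases~\cite{Sanz}. Equation~(\ref{bound}) does not include this loss or the magnetic dipolar interaction.

\section{Conclusion}
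\label{sec:con}

A constant field with a magic eigenbasis localizes every spin state of a spin-1 condensate, with explicit error bounds that hold beyond mean field theory and beyond the SMA. We have classified all such fields and shown that, with only a bias field and rf pulses, the minimal number of steps is two. Equation~(\ref{front}) gives the largest magnetometer signal that any global control can retain at a given residual interaction. In particular, the spin exchange can be removed while keeping the fraction $\sqrt{3/8}$ of the signal, and no larger fraction is possible.

\end{document}
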